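\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\var}{var}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The Poulsen simplex of a countable Markov shift]{The Poulsen simplex of a countable Markov shift: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iommi and Velozo proved that the invariant sub-probability measures of a transitive countable Markov shift with the $\F$-property form a Poulsen simplex under convergence on cylinders. We derive this theorem from three short counting arguments. The proof needs no compactification of the shift, no ergodic theorem and no ergodic decomposition, and it includes a proof that periodic measures are dense. The same method gives their theorem for suspension flows.
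\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Parthasarathy \cite{par} and Sigmund \cite{si} that, when pieces of orbits can be glued together, invariant measures can be approximated by measures on periodic orbits. For an infinite transitive sub-shift of finite type, this makes the space of invariant probability measures a simplex of the following kind.

\begin{definition}
A \emph{Poulsen simplex} is a compact metrizable Choquet simplex that has more than one point and is the closure of its set of extreme points.
\end{definition}

Poulsen \cite{pou} showed that such simplices exist. Lindenstrauss, Olsen and Sternfeld \cite[Theorem 2.3]{los} showed that any two of them are affinely homeomorphic.

When the alphabet is infinite, a sequence of invariant probability measures can lose mass. For this reason Iommi and Velozo \cite{iv} studied the space $\M_{\le1}(\Sigma,\sigma)$ of invariant measures of mass at most one, with the topology of convergence on cylinders. Their main result concerns shifts with the \emph{$\F$-property}, in which each letter lies on only finitely many loops of each length (see Section \ref{sec:cms} for definitions). Locally compact shifts and transitive shifts of finite entropy have this property, and without it the space is not compact \cite[Proposition 4.19]{iv}. The purpose of this article is to give a simpler proof of their result.

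\begin{theorem}[{\cite[Theorem 1.2]{iv}}]\label{thm:main}
If $(\Sigma,\sigma)$ is a transitive countable Markov shift with the $\F$-property, then $\M_{\le1}(\Sigma,\sigma)$ is compact in the topology of convergence on cylinders and is affinely homeomorphic to the Poulsen simplex. The periodic measures are dense in it.
\end{theorem}

\begin{corollary}[{cf.\ \cite[Corollary 1.3]{iv}}]\label{cor:main}
The extreme points of this simplex are the zero measure and the ergodic probability measures. Removing the vertex $0$, and all convex combinations that give it positive weight, leaves the space $\M(\Sigma,\sigma)$ of invariant probability measures with its weak* topology.
\end{corollary}

We know of two earlier proofs of Theorem \ref{thm:main}. The original one rests on three facts. We keep this outline, but prove each fact by a direct argument that is independent of the other two.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
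\item \emph{Limits of invariant measures are countably additive.} In \cite{iv} this is proved for periodic measures by counting blocks along orbits, and is then transferred to all measures by a density theorem. We observe that the part of a cylinder where the next letter is large is disjoint from its first $n$ preimages. It is therefore small for all invariant measures at once (Lemma \ref{lem:tail}).

\item \emph{The zero measure is a limit of probability measures.} In \cite[Lemma 4.16]{iv} one shows that there are arbitrarily long excursions from every finite set of letters, closes them up, and takes a diagonal sequence. We take a shortest loop through the letter $b$ and let $b\to\infty$. This works because such a loop repeats no letter (Lemma \ref{lem:zero}).

\item \emph{Periodic measures are dense in $\M(\Sigma,\sigma)$.} In \cite{iv} this is quoted from Coud\`ene and Schapira \cite{cs}, who use shadowing and the closing lemma. We write down the approximating orbit from the numbers $\mu[u]$, whether or not $\mu$ is ergodic, and check one inequality (Lemma \ref{lem:per}).
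\end{enumerate}

The second proof, also due to Iommi and Velozo \cite{iv2}, is part of a theory that covers all transitive countable Markov shifts. It adds a letter $\infty$ to obtain a compact system, which is no longer a Markov shift. One then shows that the invariant measures of this system form a Poulsen simplex, compares their weak* topology with convergence on cylinders, and shows that under the $\F$-property only one ergodic measure has been added. The proof below stays in $\Sigma$ and needs none of these steps. Apart from the uniqueness theorem of \cite{los}, it uses only basic measure theory, including Kolmogorov's extension theorem.

Several ingredients are borrowed. The idea that a large letter forces a long return is in \cite[Lemma 4.12]{iv}, and we combine it with the pigeonhole argument behind Poincar\'e's recurrence theorem. The passage from countable additivity to an invariant measure, and the use of fact (2) to restore missing mass, follow \cite[Section 4]{iv}. The orbit in Lemma \ref{lem:per} is a weighted form of Champernowne's concatenation \cite{ch}, of the kind used by Madritsch and Mance \cite{mm} to construct generic points. The lattice argument in Lemma \ref{lem:simplex} is classical; see \cite[Section 12]{ph}.

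The method also applies to suspension flows whose roof function lies in the class $\cR$ of \cite{iv}, which is recalled in Section \ref{sec:sus}. Here the $\F$-property is not required.

\begin{theorem}[{\cite[Theorem 1.4]{iv}}]\label{thm:flow}
If $(\Sigma,\sigma)$ is a transitive countable Markov shift and $\tau\in\cR$, then the space $\M_{\le1}(\Sigma,\sigma,\tau)$ of flow invariant sub-probability measures is compact in the topology of convergence on cylinders and is affinely homeomorphic to the Poulsen simplex.
\end{theorem}

For applications of such compactness results to entropy and pressure, see \cite{itv,v}.

\section{Countable Markov shifts and their measures}\label{sec:cms}

Let $B$ be an $\N\times\N$ matrix of zeros and ones, where $\N=\{1,2,\dots\}$. The associated \emph{countable Markov shift} is the space
\[
\Sigma=\{x\in\N^\N: B(x_i,x_{i+1})=1\text{ for all }i\},
\]
with the product topology and the map $\sigma(x_1,x_2,\dots)=(x_2,x_3,\dots)$.

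Let $W$ be the countable set of non-empty finite words in the alphabet $\N$. A word $w$ has length $|w|$, and it is \emph{admissible} if $B(w_i,w_{i+1})=1$ for $1\le i<|w|$. For $w\in W$, the \emph{cylinder} $[w]$ is the set of points of $\Sigma$ that begin with $w$. We always assume that the shift is \emph{transitive}: for all letters $a,b$ there is a word $v$, possibly empty, such that $avb$ is admissible.

A \emph{loop} is a word $z\in W$ such that $zz$ is admissible. Its \emph{periodic measure} $\nu_z$ is the uniform probability measure on the orbit of $zzz\cdots$. Thus $|z|\,\nu_z[w]$ is the number of occurrences of $w$ in $zzz\cdots$ that start in the first copy of $z$.

\begin{definition}
The shift has the \emph{$\F$-property} if, for all $a,n\in\N$, the set of admissible words of length $n$ with first and last letter $a$ is finite.
\end{definition}

A loop containing $a$ can be rotated so that it begins with $a$, and appending $a$ then gives such a word. Hence the $\F$-property implies that the sets
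\[
F(a,n)=\{b\in\N:\text{some loop of length at most $n$ contains both $a$ and $b$}\}
\]
are finite. This is the only way in which it will be used.

Let $\cC$ be the cone of finite $\sigma$-invariant Borel measures on $\Sigma$. Its elements of mass one form $\M(\Sigma,\sigma)$, and those of mass at most one form $\M_{\le1}(\Sigma,\sigma)$. A finite measure is determined by its values on cylinders, so $\mu\mapsto(\mu[w])_{w\in W}$ identifies $\cC$ with a convex subset of $\R^W$. The \emph{topology of convergence on cylinders} is the one induced by the product topology of $\R^W$. It is metrizable because $W$ is countable, and $\mu_i\to\mu$ means that $\mu_i[w]\to\mu[w]$ for all $w\in W$.

We use Kolmogorov's extension theorem in the following form. Suppose that $p:W\to[0,1]$ vanishes on non-admissible words and satisfies
\begin{equation}\label{eq:kol}
\sum_{a\in\N}p(a)\le1,\qquad p(w)=\sum_{b\in\N}p(wb)\quad\text{for all }w\in W.
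\end{equation}
Then there is a Borel sub-probability measure $\mu$ on $\Sigma$ with $\mu[w]=p(w)$ for all $w\in W$.

\section{The topology of convergence on cylinders is compact}\label{sec:comp}

For $w\in W$ and $k\in\N$ put $E_k(w)=\bigcup_{b>k}[wb]$.

\begin{lemma}\label{lem:tail}
Assume the $\F$-property and let $w\in W$. Then $\mu(E_k(w))\to0$ as $k\to\infty$, uniformly in $\mu\in\M_{\le1}(\Sigma,\sigma)$.
\end{lemma}

\begin{proof}
Fix $n$. Let $k$ exceed all letters of $w$ and all elements of $F(w_1,n)$, and write $E=E_k(w)$. Suppose that $x\in E\cap\sigma^{-j}E$ with $1\le j\le n$. Then $x$ begins with a loop of length $j$ containing $w_1$, followed by $w$. So its first $j+|w|$ letters are smaller than $k$, which contradicts $x_{|w|+1}>k$. Hence the sets $E,\sigma^{-1}E,\dots,\sigma^{-n}E$ are pairwise disjoint, and invariance gives $\mu(E)\le1/(n+1)$.
\end{proof}

\begin{proposition}\label{prop:comp}
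Under the $\F$-property, $\M_{\le1}(\Sigma,\sigma)$ is compact.
\end{proposition}

\begin{proof}
Every sequence in $\M_{\le1}(\Sigma,\sigma)$ has a subsequence $(\mu_i)_i$ such that $p(w)=\lim_i\mu_i[w]$ exists for all $w\in W$. The function $p$ vanishes on non-admissible words, and $\sum_ap(a)\le1$ by Fatou's lemma. In the identity
\[
\mu_i[w]-\sum_{b\le k}\mu_i[wb]=\mu_i(E_k(w)),
\]
let $i\to\infty$ and then $k\to\infty$. By Lemma \ref{lem:tail} we obtain \eqref{eq:kol}, so $p$ defines a sub-probability measure $\mu$. By Fatou's lemma and the invariance of $\mu_i$,
\[
\mu(\sigma^{-1}[w])=\sum_ap(aw)\le\liminf_{i\to\infty}\sum_a\mu_i[aw]=\mu[w].
\]
Summed over all words $w$ of a given length, both sides give $\mu(\Sigma)$. So equality holds for every $w$, and $\mu$ is invariant.
\end{proof}

\section{Periodic measures are dense}\label{sec:dense}

For each letter $b$ choose a shortest loop $z_b$ containing $b$, and let $\zeta_b$ be its periodic measure. No letter occurs twice in $z_b$. Otherwise, cutting the cyclic word at two occurrences of that letter would give two shorter loops, one of which contains $b$. Consequently
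\begin{equation}\label{eq:simple}
\zeta_b[a]=1/|z_b|\ \text{ if the letter $a$ occurs in $z_b$},\qquad \zeta_b[a]=0\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{lem:zero}
Under the $\F$-property, $\zeta_b\to0$ as $b\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:simple}, $\zeta_b[a]<1/n$ for all $b$ outside the finite set $F(a,n)$. Every cylinder is contained in some $[a]$.
\end{proof}

The next lemma uses only transitivity.

\begin{lemma}\label{lem:per}
Every $\mu\in\M(\Sigma,\sigma)$ is a limit of periodic measures.
\end{lemma}

\begin{proof}
Given $0<\epsilon<1$, choose a finite set $A\subset\N$ with $\mu\{x:x_1\notin A\}<\epsilon/2$. For each pair $(a,b)\in A^2$ fix a connecting word $v$ such that $avb$ is admissible. Let $L\ge1$ bound the lengths of these words.

Let $n\ge2$, and let $U$ be the set of admissible words of length $n$ that begin and end in $A$. By invariance, $\sum_{u\in U}\mu[u]>1-\epsilon$. Put $k_u=\lfloor N\mu[u]\rfloor$ for $u\in U$, and $k_u=0$ for all other words of length $n$, where the integer $N$ is so large that
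\[
(1-\epsilon)N\le\sum_uk_u\le N.
\]
Arrange $k_u$ copies of each word $u$ around a circle, in any order, and insert the connecting words between neighbours. This gives a loop $z$ with
\begin{equation}\label{eq:length}
(1-\epsilon)Nn\le|z|\le N(n+L).
\end{equation}

Let $w\in W$ with $|w|\le n$, and let $c_w(u)\le n$ be the number of occurrences of $w$ in a word $u$ of length $n$. By invariance, $\sum_u\mu[u]\,c_w(u)=(n-|w|+1)\mu[w]$. The numbers $N\mu[u]-k_u$ are non-negative and have sum at most $\epsilon N$. Therefore
\[
|z|\,\nu_z[w]\ge\sum_uk_u\,c_w(u)\ge N(n-|w|+1)\mu[w]-\epsilon Nn,
\]
and \eqref{eq:length} gives
\[
\nu_z[w]\ge\frac{n-|w|+1}{n+L}\,\mu[w]-\epsilon.
\]
For $i\ge2$, carry out this construction with $\epsilon=1/i$, the corresponding $L$, and any $n\ge iL$. The resulting periodic measures $\eta_i$ satisfy $\liminf_i\eta_i[w]\ge\mu[w]$ for all $w\in W$. Summing this bound over the other words of length $|w|$ gives, by Fatou's lemma, $\liminf_i(1-\eta_i[w])\ge1-\mu[w]$. Hence $\eta_i[w]\to\mu[w]$.
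\end{proof}

\section{The Poulsen simplex}\label{sec:pou}

Recall that a compact convex set $K$ in a locally convex space is a \emph{Choquet simplex} if the cone $\widetilde K=\{(tx,t):x\in K,\ t\ge0\}$ is a lattice in its own order, in which $\alpha\le\beta$ means $\beta-\alpha\in\widetilde K$ (see \cite[Section 10]{ph}).

\begin{lemma}\label{lem:simplex}
For $K=\M_{\le1}(\Sigma,\sigma)$ the cone $\widetilde K$ is a lattice.
\end{lemma}

\begin{proof}
The map $(\mu,t)\mapsto(\mu,t-\mu(\Sigma))$ is an additive bijection from $\widetilde K$ onto $\cC\times[0,\infty)$. So it suffices to show that $\cC$ is a lattice in its own order, which is the usual order of measures. Let $\lambda$ be the infimum of $\mu,\nu\in\cC$ among all finite measures. The image measure $\sigma_*\lambda$ lies below both $\mu$ and $\nu$, so $\sigma_*\lambda\le\lambda$. These two measures have the same mass, so they are equal. Thus the infimum $\lambda$ and the supremum $\mu+\nu-\lambda$ belong to $\cC$.
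\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:comp} and Lemma \ref{lem:simplex}, $\M_{\le1}(\Sigma,\sigma)$ is a compact metrizable Choquet simplex. It contains the distinct points $0$ and $\zeta_1$. By Lemma \ref{lem:zero}, each of its elements $\mu$ is the limit of the invariant probability measures
\[
\mu+(1-\mu(\Sigma))\,\zeta_b.
\]
So the periodic measures are dense, by Lemma \ref{lem:per}. They are also extreme. Indeed, if $\nu_z=\frac12(\mu_1+\mu_2)$ with $\mu_1,\mu_2\in\M_{\le1}(\Sigma,\sigma)$, then $\mu_1$ and $\mu_2$ are invariant probability measures on the orbit of $zzz\cdots$, and $\nu_z$ is the only such measure. Hence $\M_{\le1}(\Sigma,\sigma)$ is a Poulsen simplex.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The zero measure is extreme, and the convex combinations that give it positive weight are exactly the measures of mass less than one. Their complement $\M(\Sigma,\sigma)$ is a face. As for any measurable map, the extreme points of $\M(\Sigma,\sigma)$ are the ergodic measures \cite[Section 12]{ph}.

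It remains to compare the two topologies on $\M(\Sigma,\sigma)$, both of which are metrizable. Indicators of cylinders are bounded and continuous, so weak* convergence implies convergence on cylinders. Conversely, suppose that $\mu_i\to\mu$ on cylinders. An open set $O$ is a countable disjoint union of cylinders, so $\liminf_i\mu_i(O)\ge\mu(O)$ by Fatou's lemma. For probability measures this condition is equivalent to weak* convergence \cite[Theorem 2.1]{bi}.
\end{proof}

\section{Invariant measures for suspension flows}\label{sec:sus}

In this section the shift is only assumed to be transitive.

\subsection{Suspension flows}
For $\tau:\Sigma\to\R$, let $\var_n\tau$ be the supremum of $|\tau(x)-\tau(y)|$ over all $x,y$ that share their first $n$ letters.

\begin{definition}
The class $\cR$ consists of the functions $\tau:\Sigma\to\R$ such that
\[
\inf\tau>0,\qquad\var_2\tau<\infty,\qquad\lim_{n\to\infty}\var_n\tau=0,\qquad\lim_{k\to\infty}\ \inf_{x_1>k}\tau(x)=\infty.
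\]
\end{definition}

The suspension semi-flow moves points upwards at unit speed in the space $Y=\{(x,t):x\in\Sigma,\ 0\le t\le\tau(x)\}$, where $(x,\tau(x))$ is identified with $(\sigma x,0)$. Its invariant sub-probability measures form $\M_{\le1}(\Sigma,\sigma,\tau)$. Convergence on cylinders in this space means convergence on each set $[w]\times[0,c]$, where $0<c<\inf\tau$ is fixed.

By the classical correspondence of Ambrose and Kakutani \cite{ak} (see also \cite[Chapter 6]{pp}), the map $\mu\mapsto(\mu\times\mathrm{Leb})|_Y$ is a bijection from
\[
K_\tau=\Big\{\mu\in\cC:\int\tau\,d\mu\le1\Big\}
\]
onto $\M_{\le1}(\Sigma,\sigma,\tau)$. Since we do not normalize, this map is affine. It is a homeomorphism because the image of $\mu$ gives mass $c\,\mu[w]$ to $[w]\times[0,c]$. We may therefore work with $K_\tau$. Multiplying $\tau$ by a constant only rescales $K_\tau$, so we assume that $\tau\ge1$. Then $K_\tau\subset\M_{\le1}(\Sigma,\sigma)$.

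\subsection{The space $K_\tau$ is the Poulsen simplex}
We first control the integral of $\tau$ along convergent sequences.

\begin{lemma}\label{lem:tau}
Let $\tau\in\cR$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $\mu_i\to\mu$ in $\M_{\le1}(\Sigma,\sigma)$, then $\int\tau\,d\mu\le\liminf_i\int\tau\,d\mu_i$.
\item If $\mu\in\M(\Sigma,\sigma)$ and $\int\tau\,d\mu<\infty$, then there are periodic measures $\eta_i\to\mu$ with $\int\tau\,d\eta_i\to\int\tau\,d\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Fatou's lemma, $\sum_{|w|=m}\mu[w]\inf_{[w]}\tau\le\liminf_i\int\tau\,d\mu_i$, where the sum is over admissible words. Since $\tau$ is continuous, the left side increases to $\int\tau\,d\mu$ as $m\to\infty$.

(b) Take the loop $z$ from the proof of Lemma \ref{lem:per}, and sum $\tau$ over the first $|z|$ shifts of $zzz\cdots$. The first $n-1$ positions of each copy of a word $u$ contribute at most
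\[
\inf_{[u]}\sum_{j=0}^{n-2}\tau\circ\sigma^j+V_n,\qquad\text{where }V_n=\sum_{j=2}^n\var_j\tau=o(n).
\]
There are at most $N(L+1)$ other positions. Each of them starts a two-letter subword of one of the finitely many words $avb$ fixed in that proof. Since $\var_2\tau<\infty$, each contributes at most a constant $D$ that does not depend on $n$ or $N$. Using $k_u\le N\mu[u]$, the invariance of $\mu$ and \eqref{eq:length}, we get
\[
\int\tau\,d\nu_z\le\frac1{1-\epsilon}\Big(\int\tau\,d\mu+\frac{V_n+(L+1)D}{n}\Big).
\]
For $\epsilon=1/i$, choose $n\ge iL$ so large that the last fraction is at most $1/i$. Then $\eta_i\to\mu$ and $\limsup_i\int\tau\,d\eta_i\le\int\tau\,d\mu$. Part (a) gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
For $\mu\in K_\tau$, invariance gives the bound
\[
\mu(E_k(w))\le\mu\{x:x_1>k\}\le\Big(\inf_{x_1>k}\tau(x)\Big)^{-1},
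\]
which is used for periodic measures in \cite[Section 6]{iv}. With this in place of Lemma \ref{lem:tail}, the proof of Proposition \ref{prop:comp} shows that every sequence in $K_\tau$ has a subsequence converging in $\M_{\le1}(\Sigma,\sigma)$. The limit lies in $K_\tau$ by Lemma \ref{lem:tau}(a), so $K_\tau$ is compact. The proof of Lemma \ref{lem:simplex} applies with $\int\tau\,d\mu$ in place of $\mu(\Sigma)$ and $\{\mu\in\cC:\int\tau\,d\mu<\infty\}$ in place of $\cC$. Hence $K_\tau$ is a metrizable Choquet simplex.

For $\mu\in\M(\Sigma,\sigma)$ with $\int\tau\,d\mu<\infty$, put $\hat\mu=\mu/\int\tau\,d\mu\in K_\tau$. The measures $\hat\nu_z$ are non-zero. They are extreme in $K_\tau$, because a periodic orbit carries only one invariant measure for which $\tau$ has integral one. By Lemma \ref{lem:tau}(b), their closure contains every $\hat\mu$, that is, every element of $K_\tau$ for which $\tau$ has integral one.

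Finally, \eqref{eq:simple} gives $\zeta_b[a]\le1/|z_b|$ and $\int\tau\,d\zeta_b\ge|z_b|^{-1}\inf_{[b]}\tau$. Thus $\hat\zeta_b[a]\le1/\inf_{[b]}\tau$ for all $a$, and $\hat\zeta_b\to0$. Any $\mu\in K_\tau$ is therefore the limit of the measures $\mu+(1-\int\tau\,d\mu)\,\hat\zeta_b$, for which $\tau$ has integral one. So the extreme points are dense, and $K_\tau$ is a Poulsen simplex.
\end{proof}

\end{document}
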